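\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace{.1in}{\bf QED}\medskip}
\def\RR{{\mathbb R}}
\def\BB{{\mathbb B}}
\def\TT{{\mathbb T}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\sM{{\mathsf M}}
\def\sT{{\mathsf T}}
\def\sF{{\mathsf F}}
\def\Fix{{\mathsf{Fix}}}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Self-Interacting Diffusions with Fading Memory:\\ the Exact Condition for Convergence\\ under Symmetric Interactions}
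\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a diffusion on a compact Riemannian manifold $M$ which interacts, through a symmetric potential $V$, with a weighted occupation measure $\mu_t$ of its own past. The weights have a nonincreasing profile, for instance an exponential or a sliding window, and the memory at time $t$ has length of order $1/\gamma(t)$. We prove that if
$$\int^\infty\gamma(t)^2\log t\,dt<\infty,$$
then $\mu_t$ converges almost surely to a single critical point of the free energy, however degenerate the critical set may be. For regularly varying $\gamma$ of negative index the condition is exact, on every manifold and for every profile: when it fails, there is a smooth symmetric $V$ for which $\mu_t$ diverges with positive probability.
\end{abstract}
\tableofcontents

\section{Introduction}
Throughout, $M$ is a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge1$, and $\lambda$ is its Riemannian probability. Given a potential $V:M\times M\to\RR$ and a measure $\mu$, write $V\mu(x)=\int V(x,y)\mu(dy)$. We study the equation
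\begin{equation}\label{sde}
dX_t=\sum_ie_i(X_t)\circ dB^i_t-\frac12\nabla(V\mu_t)(X_t)\,dt,\qquad t\ge1,
\end{equation}
where the $B^i$ are independent Brownian motions and the $e_i$ are smooth vector fields with $\sum_ie_i^2=\Delta$. The probability measure $\mu_t$ is the {\em memory} of the process:
\begin{equation}\label{mem}
\mu_t=\int_1^tk\bigl(\tau(t)-\tau(s)\bigr)\gamma(s)\,\delta_{X_s}\,ds+\Bigl(\int_{\tau(t)}^\infty k\Bigr)\mu_1,
\qquad\tau(t)=\int_1^t\gamma .
\end{equation}
We call the probability density $k$ on $\RR^+$ the {\em profile}, and the function $\gamma$ the {\em gain}. The initial condition $(X_1,\mu_1)$ is arbitrary.

The choice $k(s)=e^{-s}$, $\gamma(t)=1/t$ gives the normalized occupation measure, and thus the self-interacting diffusions of Bena\"{\i}m, Ledoux and Raimond (2002), cited below as (BLR). For this choice Bena\"{\i}m and Raimond (2005), cited as (BR), proved that when $V$ is symmetric the limit set of $\{\mu_t\}$ is almost surely a connected set of critical points of a free energy. Convergence follows when these points are isolated. Later work deals with fluctuations (Bena\"{\i}m and Raimond (2011)), convex interactions on $\RR^d$ (Kleptsyn and Kurtzmann (2012)), interactions of growing strength (Holbach and Raimond (2023)), and weighted occupation measures under a monotonicity condition (Du, Jiang and Li (2023)).

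Two questions are addressed here:
\begin{description}
\item[(a)] Does symmetry force $\mu_t$ to converge to one point when the critical set is arbitrary and the process forgets its past?
\item[(b)] Exactly how much may it forget?
\end{description}
In finite dimension, convergence in the presence of nonisolated critical points is usually derived from {\L}ojasiewicz's inequality (Tadi\'c (2015), Bena\"{\i}m (2016), Dereich and Kassing (2021a)). For gains $t^{-a}$ the last of these works requires $a>2/3$, and the corresponding condition is optimal for diffusions whose drift is only gradient-like (Dereich and Kassing (2021b)). Moreover $\mu_t$ is infinite dimensional, and for a general profile it does not shadow a differential equation on the space of measures. Our answer is that
\begin{quote}
{\em on every manifold and for every nonincreasing profile with an exponential tail, symmetric interactions force $\mu_t$ to converge when $\int\gamma^2\log t\,dt$ is finite and, among regularly varying gains of negative index, only then.}
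\end{quote}
In particular a memory of length $t^a$ is sufficient precisely when $a>1/2$.

Section \ref{sec:main} contains the hypotheses, the statements and some examples. Section \ref{sec:review} collects known tools. Convergence is proved in Sections \ref{sec:fix}, \ref{sec:point} and \ref{sec:grad}, and non convergence in Section \ref{sec:non}. Two auxiliary lemmas are left to the appendix.

\section{Hypotheses and main results}\label{sec:main}
\begin{hypothesis}[Standing assumption]\label{hyp}\
\begin{description}
\item[(i)] $V$ is $C^3$ and $V(x,y)=V(y,x)$.
\item[(ii)] $k$ is nonincreasing, $\int k(s)ds=\int sk(s)ds=1$, and $k(s)\le Ce^{-2c_0s}$ for some $C,c_0>0$.
\item[(iii)] $\gamma$ is positive and $C^1$, and $-C\gamma^2\le\gamma'\le0$.
\end{description}
\end{hypothesis}
The condition $\int sk(s)ds=1$ only fixes the unit in which $\gamma$ is measured. Condition (iii) says that the memory length $1/\gamma$ is nondecreasing and Lipschitz, so that $\tau(t)\to\infty$. The drift in (\ref{sde}) is a Lipschitz functional of the path, and there is a unique strong solution, as in (BLR).

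\paragraph{Notation.}
Probability measures carry the narrow topology, $\mu\varphi$ stands for $\int\varphi\,d\mu$, and absolutely continuous measures are identified with their densities with respect to $\lambda$. We set $\Ent(\nu)=\int\nu\log\nu\,d\lambda$ and denote the relative entropy by $\Ent(\nu|\nu')$. As in (BR), let
$$\xi(h)=\frac{e^{-h}}{\int e^{-h}d\lambda},\qquad\Pi(\mu)=\xi(V\mu),\qquad J(\nu)=\frac12\nu(V\nu)+\Ent(\nu).$$
The compact set $\Fix(\Pi)$ of fixed points of $\Pi$ is the critical set of the free energy $J$. The letter $C$ denotes deterministic constants which may change from line to line.

\subsection{The global convergence theorem}
\begin{theorem}\label{th:main}
Assume that
\begin{equation}\label{test}
\int_1^\infty\gamma(t)^2\log t\,dt<\infty.
\end{equation}
Then, almost surely, $\mu_t$ converges to a point of $\Fix(\Pi)$.
\end{theorem}

\subsection{Optimality}
\begin{theorem}\label{th:non}
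Let $M$ and $k$ be given. Assume that $\gamma$ is regularly varying with negative index and that (\ref{test}) fails. Then there is a symmetric $C^\infty$ potential of finite rank on $M$ such that, for every initial condition, $\mu_t$ fails to converge with positive probability.
\end{theorem}

\begin{corollary}
Let $M$ and $k$ be given, and let $\gamma$ be regularly varying with negative index. Then $\mu_t$ converges almost surely for every smooth symmetric potential on $M$ if and only if (\ref{test}) holds.
\end{corollary}

\begin{example}{\rm
If $k(s)=e^{-s}$, then $\mu_t$ averages the $\delta_{X_s}$ with weights $\gamma(s)e^{\tau(s)}$. Theorem \ref{th:main} covers the constant weights of (BR), all the weights $s^p$ with $p>-1$, and the weights $s^{b-1}\exp(s^b)$ for $0<b<1/2$. Its conclusion is false for $1/2\le b<1$.}
\end{example}
\begin{example}{\rm
If $k=\frac12{\bf 1}_{[0,2)}$ and $\gamma(t)=t^{-a}$ with $0<a<1$, the process remembers a sliding window of length about $2t^a$. Every symmetric potential gives convergence if and only if $a>1/2$.}
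\end{example}
\begin{example}{\rm
If $\gamma(t)=t^{-1/2}(\log t)^{-b}$ for large $t$, the condition is $b>1$. For $1/2<b\le1$ the Robbins--Monro condition $\int\gamma^2<\infty$ holds, and convergence can nevertheless fail, even on the circle.}
\end{example}
\begin{remark}{\rm
We do not address which fixed points are selected, and necessity is proved only for the gains of Theorem \ref{th:non}.}
\end{remark}

\section{Review of former results}\label{sec:review}
From now on all processes, and the gain, are indexed by the time $\tau$. A dot denotes $d/d\tau$. We let $\eta_\tau=\delta_{X_\tau}$ for $\tau\ge0$, and for $\tau<0$ we let $\eta_\tau$ be the initial measure. Then
$$\mu_\tau=(k*\eta)_\tau=\int_0^\infty k(s)\eta_{\tau-s}\,ds ,$$
and we set $\pi_\tau=\Pi(\mu_\tau)$. Both are defined for all real $\tau$, and are Lipschitz in $\tau$ for the total variation norm.

\subsubsection*{Averaging and martingale estimates}
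The following use of the Poisson equation is that of (BLR). Let $Q_\tau\varphi$ be the solution $u$, with $\lambda u=0$, of
$$-\tfrac12\bigl(\Delta u-\la\nabla V\mu_\tau,\nabla u\ra\bigr)=\varphi-\pi_\tau\varphi .$$
By Schauder's estimates and the resolvent identity, $Q_\tau:C^1(M)\to C^2(M)$ is bounded and Lipschitz in $\tau$, with deterministic constants.

\begin{lemma}\label{lem:av}
Let $\varphi_\tau$ be an adapted $C^1(M)$-valued process, bounded and Lipschitz in $\tau$ with deterministic constants. Then
$$(\eta_\tau-\pi_\tau)\varphi_\tau\,d\tau=d\sM_\tau-d\bigl(\gamma_\tau Q_\tau\varphi_\tau(X_\tau)\bigr)+O(\gamma_\tau)\,d\tau,$$
where $\sM$ is a continuous martingale and $d\la\sM\ra_\tau=\gamma_\tau|\nabla Q_\tau\varphi_\tau|^2(X_\tau)\,d\tau$.
\end{lemma}
\prf Apply It\^o's formula to $\gamma\,Q\varphi(X)$ in the original time, and use $d\tau=\gamma\,dt$ and $|\gamma'|\le C\gamma^2$. \qed

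Let $P\ge5$, $T\geq2$, and let $\sM$ be a continuous local martingale. By the Dubins--Schwarz theorem and Gaussian tail bounds there is $C_P$ such that, with probability at least $1-T^{-2P}$ given the past at time $T$,
\begin{equation}\label{mod}
|\sM_t-\sM_s|\le C_P\sqrt{\bigl(\la\sM\ra_t-\la\sM\ra_s+T^{-P}\bigr)\log T}
\end{equation}
for all $T\le s<t$ with $\la\sM\ra_t-\la\sM\ra_T\le T^P$. The letter $T$ will always denote a power of $2$. By the Borel--Cantelli lemma, (\ref{mod}) holds almost surely for all large $T$, simultaneously for $T^P$ martingales prescribed in advance for each $T$.

\subsubsection*{Lipschitz stratifications}
{\em Definable} means globally subanalytic; see van den Dries and Miller (1996). Restrictions of real analytic functions to closed balls are definable, and so is anything obtained from definable sets by a first order formula. The finite sets of a definable family have bounded cardinality. A bounded definable function of $\delta>0$ has a limit at $0$, which it approaches at a polynomial rate.

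A {\em stratification} of $\cS\subset\RR^N$ is a chain of closed sets $\emptyset=\cS^{-1}\subset\cS^0\subset\dots\subset\cS^m=\cS$ such that $\cS^j\setminus\cS^{j-1}$ is empty or a $C^1$ submanifold of dimension $j$. A vector field on a subset of $\cS$ is {\em tangent} if at each point it is tangent to the submanifold containing that point.

\begin{theorem}\label{th:strat}
Let $\cS$ range over a definable family of compact sets of the same dimension. There are a definable family of stratifications, with $\cS^0\ne\emptyset$, and a constant $C$ such that:
\begin{description}
\item[(i)] If $\cS^{j-1}\subset A\subset\cS^j$, every $L$-Lipschitz tangent field on $A$ extends to a $CL$-Lipschitz tangent field on $\cS$.
\item[(ii)] Each $\cS^j\setminus\cS^{j-1}$ is a disjoint union of at most $C$ {\em pieces}, and two points $p,q$ of a piece are joined inside it by a piecewise $C^1$ arc of length at most $C|p-q|$.
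\end{description}
\end{theorem}
Stratifications satisfying Mostowski's conditions uniformly in a family are given by Halupczok and Yin (2018, Section 1.3); their convention forces $\cS^0\neq\emptyset$ for compact sets. These conditions imply (i), with a constant depending only on theirs and on the dimension (Parusi\'nski (1988), Proposition 1.5 and its proof). For (ii) see Kurdyka and Parusi\'nski (2006) or Kocel-Cynk (2007).

\begin{remark}\label{rem:ext}{\rm
Let $p\in\cS^j\setminus\cS^{j-1}$ with $j\geq1$, and let $\delta=\dist(p,\cS^{j-1})$. Apply (i) on $\cS^{j-1}\cup\{p\}$ to a field vanishing on $\cS^{j-1}$. We see that each unit tangent vector at $p$ extends to a $C/\delta$-Lipschitz tangent field. Hence the tangent spaces at $p$ and at $q\in\cS^j\setminus\cS^{j-1}$ make an angle at most $C|p-q|/\delta$.}
\end{remark}

\section{Convergence of $\{\mu_t\}$ toward $\Fix(\Pi)$}\label{sec:fix}
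The semiflow used in (BR) is not available for a general profile. We replace it by a free energy which depends on the whole past, in the spirit of the Lyapunov functionals of Levin and Nohel (1964) for delay equations.

\subsection{The noise}
Fix a smooth map $\phi:M\to\RR^n$, to be chosen later. For a signed measure $\zeta$ put $|\zeta|_*=|\zeta\phi|+\|V\zeta\|_\infty$. Let
$$N_\tau=\int_0^\tau(\eta_s-\pi_s)ds,\qquad\Omega_\tau=\sup_{s\ge0}e^{-c_0s}|N_\tau-N_{\tau-s}|_*^2,\qquad\sigma(\tau)=\gamma_{\tau/2}+\tau^{-2}.$$
Since $\tau(t)\le Ct$, condition (\ref{test}) implies $\int^\infty\sigma(\tau)\log\tau\,d\tau<\infty$.

\begin{lemma}\label{lem:noise}
Almost surely, $\Omega_\tau\le C\sigma(\tau)\log\tau$ for all large $\tau$.
\end{lemma}
\prf Apply Lemma \ref{lem:av} and (\ref{mod}) to the components of $\phi$, and to $V(x,\cdot)$ for $x$ in a $T^{-1}$-net of $M$. Since $V$ is Lipschitz, we get $|N_t-N_s|_*^2\le C(\gamma_s+s^{-2})\log s$ for large $s$ and $s\le t\le s+1$. Summing these increments handles $s\le\tau/2$ in the definition of $\Omega_\tau$. For $s>\tau/2$ use $|N_\tau-N_{\tau-s}|_*\le Cs$. \qed

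\subsection{A free energy with memory}
Let $\kappa=-dk$, a finite positive measure with $\int e^{c_0s}\kappa(ds)<\infty$. For bounded $a$,
\begin{equation}\label{conv}
(k*a)_\tau=\int\kappa(ds)\int_{\tau-s}^\tau a,\qquad\frac d{d\tau}(k*a)_\tau=\int(a_\tau-a_{\tau-s})\kappa(ds).
\end{equation}
The function $\bar k(s)=\int_s^\infty k$ is again a nonincreasing probability density. Set
$$\tilde\mu=k*\pi,\qquad\bar\mu=\bar k*\eta .$$
Formula (\ref{conv}) for $\bar k$ gives
\begin{equation}\label{bar}
\dot{\bar\mu}=\eta-\mu .
\end{equation}
Finally define the bounded processes
$$D_\tau=\int\Ent(\pi_{\tau-s}|\pi_\tau)\kappa(ds),\qquad R_\tau=\int_0^\infty e^{-c_0s}D_{\tau-s}\,ds,$$
$$f=\tfrac12\tilde\mu(V\tilde\mu)+k*\Ent(\pi)+\tfrac12R,\qquad\varrho=\sqrt{R+\Omega}.$$

\begin{proposition}\label{prop:lyap}
At all times:
\begin{description}
\item[(i)] $|\mu-\pi|_*+|\bar\mu-\pi|_*+\|\tilde\mu-\pi\|_\infty+\|\dot{\tilde\mu}\|_\infty+\sqrt D\le C\varrho$;
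\item[(ii)] $R/2\le f-J(\tilde\mu)\le C\varrho^2$;
\item[(iii)] $\dot f\le-c_0R/2+C\Omega$.
\end{description}
\end{proposition}
\prf (i) By (\ref{conv}), $\mu_\tau-\tilde\mu_\tau=\int(N_\tau-N_{\tau-s})\kappa(ds)$. Therefore
$$|\mu_{\tau-s}-\tilde\mu_{\tau-s}|_*\le Ce^{c_0s/2}\sqrt{\Omega_\tau}\qquad(s\ge0),$$
and in the same way $|\bar\mu-\bar k*\pi|_*\le C\sqrt\Omega$. Pinsker's inequality gives
\begin{equation}\label{pins}
\|\dot{\tilde\mu}_\tau\|_{L^1}\le\int\|\pi_\tau-\pi_{\tau-s}\|_{L^1}\kappa(ds)\le C\sqrt{D_\tau}.
\end{equation}
By the Cauchy--Schwarz inequality, $\|\tilde\mu_\tau-\tilde\mu_{\tau-s}\|_{L^1}\le Ce^{c_0s/2}\sqrt{R_\tau}$. Hence
$$\|\pi_\tau-\pi_{\tau-s}\|_\infty\le C\|V\mu_\tau-V\mu_{\tau-s}\|_\infty\le Ce^{c_0s/2}\varrho_\tau .$$
All these densities are bounded below, so their relative entropies are at most $C$ times their squared uniform distances. Integrating against $k$, $\bar k$ and $\kappa$ yields (i).

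(ii) We have $f_\tau-J(\tilde\mu_\tau)=R_\tau/2+\int k(s)\Ent(\pi_{\tau-s}|\tilde\mu_\tau)ds$, and the same bounds apply.

(iii) By the symmetry of $V$, the derivative of $f-R/2$ is
$$\int\bigl[(\pi_\tau-\pi_{\tau-s})(V\tilde\mu_\tau)+\Ent(\pi_\tau)-\Ent(\pi_{\tau-s})\bigr]\kappa(ds).$$
Since $V\mu_\tau+\log\pi_\tau$ is constant on $M$, this would equal $-D_\tau$ if $V\tilde\mu_\tau$ were replaced by $V\mu_\tau$. By (\ref{pins}) the replacement costs at most $C\sqrt{D\Omega}\le D/2+C\Omega$. It remains to add $\dot R/2=(D-c_0R)/2$. \qed

\begin{corollary}\label{cor:fix}
Under (\ref{test}), almost surely $\varrho\to0$, $\mu-\pi\to0$ narrowly, and every limit point of $\{\mu_\tau\}$ lies in $\Fix(\Pi)$.
\end{corollary}
\prf By Lemma \ref{lem:noise}, $\Omega$ is integrable and tends to $0$. By (iii), $R$ is integrable; being Lipschitz, it tends to $0$. Thus $(\mu-\pi)\phi\to0$. Let $\phi$ run through a countable dense set of functions and use the continuity of $\Pi$. \qed

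\section{Convergence toward a single point}\label{sec:point}
In this section Theorem \ref{th:main} is deduced from the following statement, whose proof occupies Section \ref{sec:grad}. Note that the gradient is evaluated at a point $x$ which differs from $z$ at first order. This is what absorbs both the memory and the infinite dimension.

\begin{theorem}\label{th:grad}
Let $F$ be real analytic on $\RR^n$, and let $\grad$ denote the gradient for a smooth Riemannian metric. Let $\sigma(\tau)\ge\tau^{-2}$ be nonincreasing with $\int^\infty\sigma\log\tau\,d\tau<\infty$. Let $x,z\in\RR^n$, $f\in\RR$ and $\rho>0$ be bounded continuous adapted processes. Suppose that $f$ and $\rho$ are absolutely continuous and that $dz=b\,d\tau+d\sM$, where $\sM$ is a local martingale. Assume that almost surely, for all large $\tau$,
\begin{description}
\item[(a)] $|z-x|+|dF(x)|+|\dot\rho|\le C\rho$;
\item[(b)] $|f-F(x)|+|b+\grad F(x)|\le C\rho^2$;
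\item[(c)] $\dot f\le-\rho^2/C+C\sigma\log\tau$ and $\frac d{d\tau}{\rm tr}\la\sM\ra\le C\sigma$.
\end{description}
Then $z$ converges almost surely.
\end{theorem}

\subsection{A finite dimensional family of Gibbs measures}
The construction is a global Lyapunov--Schmidt reduction; compare Simon (1983). By the Stone--Weierstrass theorem we can write
$$V(x,y)=\phi(x)\cdot S\phi(y)+W(x,y),\qquad\|W\|_\infty\le1/4,$$
with $\phi:M\to\RR^n$ smooth and $S$ a symmetric matrix. After a small perturbation, $1,\phi_1,\dots,\phi_n$ are linearly independent. We use this $\phi$ in $|\cdot|_*$.

If $\nu=\xi(H)$, then $D\xi(H)=-\sT$, where $\sT h=(h-\nu h)\nu$. Let $\Cov$ be the covariance under $\nu$ and $|h|_\nu$ the standard deviation. Then $\|\sT h\|_{L^1}\le|h|_\nu\le\|h\|_\infty$. So for $\theta\in\RR^n$ the map $H\mapsto\theta\cdot\phi+W\xi(H)$ is a contraction of $C^0(M)$. Its fixed point $H_\theta$ is real analytic in $\theta$, by the implicit function theorem. Set
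$$\nu_\theta=\xi(H_\theta),\qquad\chi_\theta=\partial_\theta H_\theta,\qquad F(\theta)=J(\nu_\theta),\qquad p(\theta)=S\nu_\theta\phi-\theta .$$
Differentiation gives $\partial_\theta\nu_\theta=-\sT\chi$ and $\chi=\phi-W\sT\chi$. Since $W$ is symmetric, every signed measure $\zeta$ satisfies
\begin{equation}\label{chi}
\zeta\chi=\zeta\phi-\Cov(W\zeta,\chi).
\end{equation}
In particular $|\zeta\chi_\theta|+|\zeta\,\partial_\theta\chi_\theta|\le C|\zeta|_*$ for bounded $\theta$.

Let $g=\Cov(\chi,\chi)$ be the Fisher information matrix. It is positive definite, because $e\cdot\phi$ is constant whenever $e\cdot\chi$ is. We take $g$ as our Riemannian metric. The matrix
$$\Sigma=\Cov(\phi,\chi)=g+\la W\sT\chi,\sT\chi\ra_{L^2(\lambda)}$$
is symmetric and at least $\frac34g$. The map $\theta\mapsto\nu_\theta\phi$ has derivative $-\Sigma$, so it is a diffeomorphism from $\RR^n$ onto an open set. Since $V\nu_\theta+\log\nu_\theta$ equals $p\cdot\phi$ up to a constant,
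\begin{equation}\label{dF}
DJ(\nu_\theta)\zeta=p\cdot\zeta\phi\quad\mbox{when }\zeta1=0,\qquad dF=-\Sigma p .
\end{equation}
If $\mu\in\Fix(\Pi)$ and $\theta=S\mu\phi$, then $V\mu=H_\theta$. Hence $\mu=\nu_\theta$ and $p(\theta)=0$. We can therefore choose a smooth compactly supported map $\Theta:\RR^n\to\RR^n$ which inverts $\theta\mapsto\nu_\theta\phi$ near the compact set $\{\mu\phi:\mu\in\Fix(\Pi)\}$.

\subsection{Proof of Theorem \ref{th:main}}
Put $x=\Theta(\mu\phi)$ and $\rho^2=R+\sigma\log\tau$. All the estimates below hold for large $\tau$. By Lemma \ref{lem:noise}, $\varrho\le C\rho$. Since $\dot R=D-c_0R$ and $|\dot\sigma|\le C\sigma$, we have $|\dot\rho|\le C\rho$. The bound on $\dot f$ in (c) is Proposition \ref{prop:lyap} (iii).

{\em Step 1: $\mu$ is close to $\nu_x$.} Let $\zeta=\mu-\nu_x$, $a=p(x)\cdot\phi$ and $\eps=|p(x)|+\|W\zeta\|_\infty$. By Corollary \ref{cor:fix}, $\zeta\phi=0$ for large $\tau$, and $\eps\to0$. Then $V\mu=H_x+a+W\zeta$, so that in total variation
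\begin{equation}\label{lin}
\pi-\mu=-\zeta-\sT(a+W\zeta)+O(\eps^2).
\end{equation}
Recall that $|\pi-\mu|_*\le C\rho$. Integrating $a$ against (\ref{lin}), and then applying $W$ to (\ref{lin}), we find
$$|a|_{\nu_x}\le\|W\zeta\|_\infty+C(\rho+\eps^2),\qquad\|W\zeta\|_\infty\le\tfrac14\bigl(|a|_{\nu_x}+\|W\zeta\|_\infty\bigr)+C(\rho+\eps^2).$$
As $|p|\le C|a|_{\nu_x}$, it follows that $\eps\le C\rho$. Thus $|dF(x)|$, $\|\pi-\nu_x\|_\infty$ and $\|\tilde\mu-\nu_x\|_\infty$ are $O(\rho)$. Taylor's formula and (\ref{dF}) give $J(\tilde\mu)=F(x)+O(\rho^2)$, whence $f=F(x)+O(\rho^2)$. Integrating $\chi_x$ against (\ref{lin}) and using (\ref{chi}), we obtain the key identity
\begin{equation}\label{key}
(\pi-\mu)\chi_x=-\Sigma p+O(\rho^2)=dF(x)+O(\rho^2).
\end{equation}

{\em Step 2: the process $z$.} Let $\tilde x=\Theta(\tilde\mu\phi)$, so that $|\tilde x-x|+|\dot{\tilde x}|\le C\rho$. Put
$$\varphi=g(\tilde x)^{-1}\chi_{\tilde x},\qquad z^0=\tilde x-(\bar\mu-\nu_{\tilde x})\varphi .$$
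We have $(\frac d{d\tau}\nu_{\tilde x})\varphi=-\dot{\tilde x}$. Also $(\bar\mu-\nu_{\tilde x})\dot\varphi=O(\rho^2)$, because $|\bar\mu-\nu_{\tilde x}|_*\le C\rho$. By (\ref{bar}),
$$\dot z^0=-(\eta-\pi)\varphi-(\pi-\mu)\varphi+O(\rho^2).$$
Replacing $\tilde x$ by $x$ in the second term costs $O(\rho^2)$, so by (\ref{key}) this term is $-\grad F(x)+O(\rho^2)$. Lemma \ref{lem:av} applies to the first term. Since $\gamma\le\rho^2$, the process $z=z^0-\gamma\,Q\varphi(X)$ satisfies (a), (b) and (c).

By Theorem \ref{th:grad}, $z$ converges. As $\rho\to0$, the process $x$ has a limit $x_\infty$, and $\pi\to\nu_{x_\infty}$. Corollary \ref{cor:fix} concludes the proof. \qed

\section{Perturbed analytic gradients}\label{sec:grad}
We now prove Theorem \ref{th:grad}. The drift of $z$ need not be integrable, so no length estimate can be expected. The argument has three parts.

$\bullet$ We construct approximate first integrals of the gradient flow. They reduce the problem to the integrability of $|f-f_\infty|$ (subsection \ref{sub:int}).

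$\bullet$ The same functions show that the paths of $(z,f)$ satisfy three deterministic inequalities (subsection \ref{sub:desc}).

$\bullet$ Along such paths, $f$ cannot rise by more than $C\sigma\log\tau$ on a dyadic time scale, and it cannot linger above its limit (subsections \ref{sub:spec} and \ref{sub:climb}).

Stratifications have been applied to the convergence of deterministic subgradient sequences by Lai and Song (2025) and by Chzhen and Schechtman (2026). The estimate on logarithmic derivatives in Lemma \ref{lem:log} is of a type due to Parusi\'nski (1994).

We write $\la\cdot,\cdot\ra_y$ for the metric at $y$. Norms, balls and Lipschitz constants are Euclidean, and $\BB$ is a closed ball containing all the values of $x$ and $z$.

\subsection{Approximate first integrals}\label{sub:int}
Let $H$ be analytic near a compact convex body $\cD\subset\RR^N$. Set $\Lambda=1+\sup_\cD(|H|+|dH|)$, and let $\cS(H)\subset\RR^{N+1}$ be the union of $\cD\times\{0\}$ and of the graph of $H/\Lambda$ over $\cD$. We identify $\cD$ with $\cD\times\{0\}$.

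\begin{lemma}\label{lem:log}
Let $\cS\supset\cS(H)$ be a definably stratified set of dimension $N$. An $L$-Lipschitz tangent field on $\cS$ restricts to a field $v:\cD\to\RR^N$ such that $|dH(v)|\le2L|H|$.
\end{lemma}
\prf The set $\cS^{N-1}$ is nowhere dense in each hypersurface contained in $\cS$. By continuity the field is tangent to each such hypersurface everywhere. Its value at $(p,0)$ is therefore $(v,0)$, and its value at $(p,H(p)/\Lambda)$ is $(v',dH(v')/\Lambda)$. The Lipschitz bound gives $|dH(v')|\le L|H|$ and $|v-v'|\le L|H|/\Lambda$. \qed

\begin{lemma}\label{lem:psi}
There is $C$ with the following property. Let $u\in\RR$, $0<r\le1$, and let $v$ be a $1$-Lipschitz field on $\BB$ with $|v|\le r$. Then there is $\psi\in C^{1,1}(\RR^n)$ with $|\psi|\le Cr^2$, $|d\psi|\le Cr$, ${\rm Lip}(d\psi)\le C$ and
$$|dF(v-\grad\psi)|\le C|F-u|\quad\mbox{on }\BB.$$
\end{lemma}
\prf Stratify $\cS=\cS(F-u)$, with $\cD=\BB$, by Theorem \ref{th:strat}. Give $\RR^{n+1}$ the product metric. Starting from $w=(v,0)$, we subtract gradients so as to make $w$ tangent on one piece after another, in order of increasing dimension.

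Suppose that $w$ is $C$-Lipschitz, bounded by $Cr$, and tangent on the union $A$ of the pieces already treated. Let $\Gamma\subset\cS^j\setminus\cS^{j-1}$ be the next piece, so that $\cS^{j-1}\subset A\subset\cS^j$. Extend $w|_A$ to a $C$-Lipschitz tangent field $w'$. For $p\in\Gamma$, let $\omega(p)$ be the covector dual to the normal component of $w(p)$, which is also that of $(w-w')(p)$. Put $\omega=0$ on $A$.

We have $|\omega|\le Cr$ and $|(w-w')(p)|\le C\dist(p,A)$. By Remark \ref{rem:ext}, $\omega$ is thus $C$-Lipschitz on $A\cup\Gamma$. Moreover
$$|\omega(p)(q-p)|\le C|q-p|^2\qquad(p,q\in A\cup\Gamma).$$
This is clear if $p$ or $q$ lies in $A$. Otherwise join them by an arc $c$ in $\Gamma$ of length at most $C|p-q|$. Since $\omega(c)\dot c=0$, we get $\omega(p)(q-p)=\int(\omega(p)-\omega(c))\dot c$, and the bound follows.

Whitney's $C^{1,1}$ extension theorem (Stein (1970), Chapter VI, Theorem 4), applied at scale $r$, now gives $\psi_\Gamma$ with the stated bounds such that $\psi_\Gamma=0$ and $d\psi_\Gamma=\omega$ on $A\cup\Gamma$. The field $w-\grad\psi_\Gamma$ is tangent on $A\cup\Gamma$.

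After a bounded number of steps the field is tangent on $\cS$. Take $\psi=\sum_\Gamma\psi_\Gamma(\cdot,0)$ and apply Lemma \ref{lem:log}. \qed

By (a) and (b), $dF(\grad\psi)(x)=d\psi(x)(\grad F(x))=-d\psi(z)b+O(\rho^2)$. It\^o's formula, applied to mollifications of $\psi$, then gives for large $s<t$
\begin{equation}\label{star}
\Bigl|\int_s^tdF(v)(x)\,d\tau\Bigr|\le Cr^2+C\int_s^t\bigl(|f-u|+\rho^2+\sigma\bigr)d\tau+\Bigl|\int_s^td\psi(z)\,d\sM\Bigr| .
\end{equation}
We shall combine this with the following identity, valid for linear forms $l$ of bounded norm:
\begin{equation}\label{linform}
l(z_t-z_s)=-\int_s^tdF(\grad l)(x)\,d\tau+l(\sM_t-\sM_s)+O\Bigl(\int_s^t\rho^2\Bigr).
\end{equation}

\subsection{Descent curves}\label{sub:desc}
Let $E>0$, and let $(z,f)$ be a continuous curve in $\BB\times\RR$. Call an interval $[s,t]$ {\em $\eps$-flat} if
$$h=t-s\ge1,\qquad\eps\ge E,\qquad r=\sqrt{\eps h}\le1,\qquad|f-f_s|\le\eps\ \mbox{ on }[s,t].$$
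We say that $(z,f)$ is a {\em descent curve at temperature $E$} if the following hold.
\begin{description}
\item[(D1)] $f_t-f_s\le C_0E(t-s)$ for all $s<t$.
\item[(D2)] On each $\eps$-flat interval, $|z-z_s|\le C_0r$.
\item[(D3)] Let $[s,t]$ be $\eps$-flat and $L>0$. If $v$ is an $L$-Lipschitz field on $B(z_s,2C_0r)$ and $dF(v)\ge m-L|F-f_s|$ on this ball, then
$$mh+\la v(z_s),z_t-z_s\ra_{z_s}\le C_1r\Bigl(Lr+\bigl(r+\sqrt{E/\eps}\,\bigr)|v(z_s)|\Bigr).$$
\end{description}

\begin{proposition}\label{prop:desc}
There are $C_0,C_1$ such that almost surely, for all large $T$, the restriction of $(z,f)$ to $[T,4T]$ is a descent curve at temperature $E_T=\sigma(T)\log T$.
\end{proposition}
\prf (D1) follows from (c). On an $\eps$-flat interval we have $r\ge1/T$, and (c) gives $\int\rho^2\le C(\eps+Eh)\le Cr^2$. The same bound on unit subintervals, with $|\dot\rho|\le C\rho$, gives $\rho\le C\sqrt\eps\le Cr$. By (\ref{mod}), $|\sM-\sM_s|\le C\sqrt{Eh}$.

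Suppose that for each $T$ we prescribe polynomially many triples $(u',r',v)$ as in Lemma \ref{lem:psi}. By (\ref{star}) and (\ref{mod}), for large $T$,
\begin{equation}\label{star2}
\Bigl|\int_s^{t'}dF(v)(x)\,d\tau\Bigr|\le Cr^2\qquad(s\le t'\le t)
\end{equation}
whenever $[s,t]$ is $\eps$-flat and $|u'-f_s|,|r'-r|\le T^{-4}$.

Take $(u',r')$ in a grid and $v=r'\grad l/C$, where $l$ is a coordinate. With (\ref{linform}) we obtain $|z-z_s|+|x-z_s|\le C_0r$. This proves (D2) and fixes $C_0$.

For (D3), increase $L$ by $(r+\sqrt{E/\eps})|v(z_s)|/r$ and then divide $v$ and $m$ by $L$. We may thus assume that $L=1$ and that $e=v(z_s)$ satisfies $|e|\le1$ and $|e|\sqrt{Eh}\le r^2$. We must prove
\begin{equation}\label{goal}
mh+\la e,z_t-z_s\ra_{z_s}\le C_1r^2 .
\end{equation}
The hypothesis on $v$ bounds $m$ from above, and (\ref{goal}) is trivial if $m\le-C$. So the parameter $(f_s,r,z_s,e,m)$ may be taken in a fixed bounded set.

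Cut this set into polynomially many cells of diameter $T^{-4}$. In each cell choose in advance, if possible, a parameter $(u',r',y',e',m')$ and a $1$-Lipschitz field $v'$ on $B(y',2C_0r')$ such that $v'(y')=e'$ and $dF(v')\ge m'-|F-u'|$. Let $l=\la e',\cdot\ra_{y'}$. The field $v'-\grad l$ vanishes at $y'$. Composed with the projection onto the ball and divided by a constant, it satisfies the assumptions of Lemma \ref{lem:psi}. We add it to the prescribed fields.

A choice was possible in the cell of the actual parameter, and $x$ stays in the corresponding ball during $[s,t]$. By (\ref{star2}) and (\ref{linform}),
$$m'h\le\int_s^t\bigl(dF(v')+|F-u'|\bigr)(x)\,d\tau\le-l(z_t-z_s)+C|e'|\sqrt{Eh}+Cr^2 .$$
Removing the primes costs $O(T^{-3})=O(r^2)$. This proves (\ref{goal}). \qed

The next two subsections are deterministic, and $C_0,C_1$ are fixed.

\subsection{Special levels}\label{sub:spec}
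\begin{lemma}\label{lem:spec}
There is a definable family of nonempty finite sets $K(q;u_0,\delta)\subset[0,1]$, indexed by $q\in\BB$, $u_0\in\RR$ and $\delta>0$, with the following property. Let $[s,t]$ be an $\eps$-flat interval of a descent curve, with $f_s=u_0+\delta u$ and $u\in[0,1]$. If $|q-z_s|\le(C_0+1)r$, then
$$\dist\bigl(u,K(q;u_0,\delta)\bigr)\le C(r+\eps/\delta).$$
\end{lemma}
\prf Let $\BB'$ be the $2C_0$-neighborhood of $\BB$. Take $\cD=\BB'\times[0,1]$ and $H(y,u)=(F(y)-u_0)/\delta-u$. Stratify the union of $\cS(H)$ and of the traces on $\cD\times[-1,1]$ of the hyperplanes $\{y_i=q_i\}$. Let $K$ be the set of $u$-coordinates of the points of $\cS^0$.

Suppose that $\Delta=\dist(u,K)>0$. Lipschitz tangent fields are tangent to all these hyperplanes, so at $(q,u,0)$ they are parallel to $\partial_u$. By Remark \ref{rem:ext} this point lies in $\cS^1\setminus\cS^0$, and $\partial_u$ extends to a $C/\Delta$-Lipschitz tangent field. Let $(v,w)$ be its restriction to $\BB'\times\{u\}$. Then $v(q)=0$ and $w(q)=1$. By Lemma \ref{lem:log},
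$$dF(v)\ge\delta(1-Cr/\Delta)-(C/\Delta)|F-f_s|\quad\mbox{on }B(z_s,2C_0r).$$
Since $|v(z_s)|\le Cr/\Delta$, (D2) and (D3) give $\delta(1-Cr/\Delta)h\le Cr^2/\Delta=C\eps h/\Delta$. \qed

\begin{proposition}\label{prop:exit}
For each $u_*\in\RR$ there are $c,\vartheta\in(0,1)$ such that the following holds for all small $\ell>0$. No descent curve at temperature $E\le c\ell$ satisfies both $f_s=u_*+\ell$ and $|f-f_s|\le c\ell$ on $[s,s+\ell^{\vartheta-1}]$.
\end{proposition}
\prf Let $n_0$ bound the cardinality of the sets $K$. Let $G_\ell$ be the set of $q\in\BB$ such that $\dist(u,K(q;u_*,\ell/u))\ge1/(10n_0)$ for some $u\in[1/2,1]$.

For fixed $q$, the set $K(q;u_*,\delta)$ converges as $\delta\to0$ to a set of at most $n_0$ points. Some $u\in[1/2,1]$ is at distance at least $1/(5n_0)$ from the limit, so $q\in G_\ell$ for small $\ell$. By compactness $\sup_{y\in\BB}\dist(y,G_\ell)\to0$. Being definable, this quantity is less than $\ell^\vartheta$ for some $\vartheta\in(0,1)$ and all small $\ell$.

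The interval in the statement would be $c\ell$-flat, with $r=\sqrt{c\ell^\vartheta}\ge\ell^\vartheta$. Lemma \ref{lem:spec}, with $q\in G_\ell\cap B(z_s,r)$, would give $1/(10n_0)\le C(r+c)$. This is false when $c$ and $\ell$ are small. \qed

\subsection{Descent curves do not climb}\label{sub:climb}
\begin{proposition}\label{prop:climb}
There is $C_2$ such that every descent curve at temperature $E$, defined on an interval of length at most $1/(C_2E)$, satisfies $f_t-f_s\le C_2E$ for all $s<t$.
\end{proposition}

Suppose not. For each integer $l$ take a counterexample with $C_2=l^2$, and set $u_0=f_s$, $\delta=lE$ and $\hat f=(f-u_0)/\delta$. We omit the index $l$, take limits as $l\to\infty$, and pass freely to subsequences. Note that $E/\delta\to0$.

Fix $0\le\alpha<\beta\le1$, independent of $l$. A {\em climb} with range $[\alpha,\beta]$ is a sequence of intervals $I$ on which $\hat f$ starts at $\alpha$, stays in $[\alpha,\beta]$ and ends at $\beta$. There is a climb with range $[0,1]$, and each subinterval of the range of a climb is the range of a subclimb. Let $z_I$ be the initial position, and let $R(I)=\sqrt{\delta|I|}$. Then $R(I)\to0$, and $|I|\to\infty$ by (D1). By (D2), $|z-z_I|\le C_0R(I)$ on $I$.

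\begin{lemma}\label{lem:fast}
Every climb $I$ contains, along a subsequence, a climb $I'$ with $R(I')/R(I)\to0$.
\end{lemma}
\prf Assume the contrary. Write $R=R(I)$, rescale $I$ to $[0,1]$, and put $\hat z=(z-z_I)/R$. Our assumption implies
\begin{equation}\label{onesided}
\lim_{\theta\to0}\ \limsup_{l\to\infty}\ \sup_{0\le t-s\le\theta}\bigl(\hat f_t-\hat f_s\bigr)=0 .
\end{equation}
By (D2) and Ascoli's theorem we may assume that $\hat z$ converges uniformly to a continuous curve $\hat z^\infty$. We may also assume that $\la\cdot,\cdot\ra_{z_I}$ converges to an inner product $\la\cdot,\cdot\ra$.

Let $c=(\beta-\alpha)/2$. For $y\in(\alpha,\alpha+c)$, let $t_l(y)$ be the first time at which $\hat f_t-ct=y$. By Helly's theorem we may assume that $t_l(y)\to t(y)$ for all $y$. By (\ref{onesided}), $t(\cdot)$ is strictly increasing. The value of $(\hat z,\hat f)$ at time $t_l(y)$ converges to
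$$p(y)=\bigl(\hat z^\infty(t(y)),\,y+ct(y)\bigr).$$

{\em Step 1: a test field.} Stratify $\cS(H)$, where
$$\cD=B(0,3C_0)\times[0,1],\qquad H(\hat z,u)=\bigl(F(z_I+R\hat z)-u_0\bigr)/\delta-u .$$
We may assume that the closures of the sets $\cS^j$ and of the pieces $\Gamma\subset\cS^j\setminus\cS^{j-1}$ have Hausdorff limits $\cS^j_\infty$ and $\Gamma_\infty$. The finitely many sets $\Gamma_\infty\setminus\cS^{j-1}_\infty$ cover $\cD$. One of them contains $p(y)$ for uncountably many $y$. It therefore contains points $p=p(y)$ and $p_i=p(y_i)$, where $y_i$ decreases strictly to $y$ and $t(\cdot)$ is continuous at $y$. Put $h_i=t(y_i)-t(y)$. Then $h_i\to0$ and $p_i\to p$, and we may assume that
$$\frac{p_i-p}{|p_i-p|}\to(e,m),\qquad\mbox{with}\quad m\ge0\quad\mbox{and}\quad|p_i-p|\ge ch_i>0 .$$

Choose $q,q_i\in\Gamma$ tending to $p,p_i$ as $l\to\infty$, in such a way that the tangent space at $q$ has a limit $\cal T$. The point $q$ stays away from $\cS^{j-1}$. Joining $q$ to $q_i$ inside $\Gamma$ and using Remark \ref{rem:ext}, we get $\dist(p_i-p,{\cal T})=O(|p_i-p|^2)$. So $(e,m)\in\cal T$. By Remark \ref{rem:ext} and Lemma \ref{lem:log}, there are $L$-Lipschitz fields $(v,w)$ on $\cD$, with $L$ independent of $l$ and $i$, such that
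$$|dH(v,w)|\le L|H|,\qquad(v,w)(p)\to(e,m).$$

{\em Step 2: the test.} The function $\hat f$ is larger at $t_l(y_i)$ than at $t_l(y)$. By (\ref{onesided}), its oscillation between these times is thus at most $\eps_i$ for large $l$, where $0<\eps_i\to0$. The corresponding interval is $\delta\eps_i$-flat. Let $u$ be the initial value of $\hat f$ on it, and consider the field $v^\sharp=R\,v((\cdot-z_I)/R,u)$. It is $L$-Lipschitz, and $dF(v^\sharp)\ge\delta w-L|F-u_0-\delta u|$. Apply (D3) to it, divide by $R^2$ and let $l\to\infty$. This gives
$$\bigl(m-2C_0L\sqrt{\eps_ih_i}\bigr)h_i+\bigl\la e,\hat z^\infty(t(y_i))-\hat z^\infty(t(y))\bigr\ra\le C_1L\eps_ih_i .$$
If $e=0$, then $m=1$ and this fails for large $i$. If $e\ne0$, the inner product equals $|p_i-p|(\la e,e\ra+o(1))$, which is at least a positive multiple of $h_i$. Since $m\ge0$, the inequality fails again. \qed

To stop this regress we use the following lemma, proved in the appendix.

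\begin{lemma}\label{lem:filt}
There are $C$ and, for each $(u_0,\delta)$, subsets $Y_{-1}=\emptyset,Y_0,\dots,Y_n=\BB$ of $\BB$ with the following property. Put $d_j(y)=\min(1,\dist(y,Y_j))$. For each ball $B(y,r)$ and each $j\ge0$, the union of the sets $K(q;u_0,\delta)$ over $q\in Y_j\cap B(y,r)$ is covered by $C$ intervals of length $Cr/d_{j-1}(y)$.
\end{lemma}

\noindent{\bf Proof of Proposition \ref{prop:climb}:}
We show by induction on $j$ that there is a climb $I$ with $R(I)=o(d_j(z_I))$. This is true for $j=-1$ and absurd for $j=n$.

Let $I$ be such a climb for $j-1$. By Lemma \ref{lem:filt}, the sets $K(q;u_0,\delta)$ with $q\in Y_j\cap B(z_I,(C_0+1)R(I))$ accumulate, along a subsequence, only on a finite set. So we can fix $u$ interior to the range of $I$, and $\Delta>0$, such that $u$ is at distance at least $\Delta$ from all of them for large $l$.

Let $I'$ be a subclimb with range $[u,u+\theta]$. It is $\theta\delta$-flat, with $r=\sqrt\theta R(I')\to0$. If some $q\in Y_j$ were within $r$ of $z(I')$, Lemma \ref{lem:spec} would give $\Delta\le C(r+\theta)$. We fix $\theta$ so small that this is false for large $l$. Then $d_j(z)\ge\sqrt\theta R(I')$ throughout $I'$. Lemma \ref{lem:fast}, applied to $I'$, gives the required climb. \qed

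\subsection{Proof of Theorem \ref{th:grad}}
By (c), $\int^\infty\rho^2<\infty$ and $f$ has a limit $u_*$. By (a) and (b), $u_*$ belongs to the finite set of critical values of $F$ on $\BB$.

Since $\sum_TTE_T<\infty$, Propositions \ref{prop:desc} and \ref{prop:climb} apply on $[T,4T]$ for large $T$. Consequently
$$f-u_*\ge-C_2\sum_{T'\ge T}E_{T'}\quad\mbox{on }[T,2T].$$

For the upper bound, take $c,\vartheta$ from Proposition \ref{prop:exit} and set $\ell_T=(C_2+1)E_T/c+T^{-1-\vartheta}$. Suppose that $f_s-u_*=\ell\ge\ell_T$ at some $s\in[T,2T]$. Then $f$ leaves $[f_s-c\ell,f_s+c\ell]$ within a time $\ell_T^{\vartheta-1}\le T^{1-\vartheta^2}$. By Proposition \ref{prop:climb} it leaves through the bottom. Starting at time $T$, after $O(\log T)$ such steps, and hence before time $2T$, we reach $f-u_*<\ell_T$. Therefore
$$f-u_*\le\ell_T+C_2E_T\quad\mbox{on }[2T,4T].$$

Multiplying both bounds by $T$ and summing, we get $\int^\infty|f-u_*|\,d\tau<\infty$. Now use (\ref{star}) with $u=u_*$, $r$ rational and $v=r\grad l/C$, where $l$ is a coordinate. Only countably many martingales are involved, and they all converge because $\int\sigma<\infty$. With (\ref{linform}) we obtain $\limsup_{s,t\to\infty}|z_t-z_s|\le Cr$. Let $r\to0$. \qed

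\section{Non convergence for short memories}\label{sec:non}
This section proves Theorem \ref{th:non}. Since (\ref{test}) fails, the index of $\gamma$ lies in $[-1/2,0)$. As a function of $\tau$, the gain is then regularly varying with some index $-\alpha\in[-1,0)$, and
$$E=E(\tau)=\gamma_\tau\log\tau\quad\mbox{satisfies}\quad\int^\infty E\,d\tau=\infty .$$

The example is modeled on the ratchet and pawl of Feynman, Leighton and Sands (1963, Chapter 46).

$\bullet$ Slowly varying functions on $M$ fluctuate more under $\mu_\tau$ than rapidly oscillating ones. This provides hot and cold coordinates.

$\bullet$ Rare fluctuations of a hot coordinate lift a cold one into a well of positive energy. Rare fluctuations of the cold one drop it into a well of negative energy. The competition keeps the energy scale of the wells at order $E$.

$\bullet$ Two such engines push $\mu_\tau$ around a circle of fixed points, at a speed of order $E$.

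\subsection{A family of potentials}
We take $V(p,q)=-\phi(p)\cdot\phi(q)+U(p)+U(q)$, with $\phi=(\phi_0,\dots,\phi_6):M\to{\mathbb C}\times\RR^6$. If $m=\mu\phi$, then $\Pi(\mu)$ is the measure $\pi^m=e^{m\cdot\phi-U}/Z(m)$, where $Z(m)$ is the normalizing constant. Put $\cF(m)=|m|^2/2-\log Z(m)$. Direct computation gives
\begin{equation}\label{cF}
(\Pi(\mu)-\mu)\phi=-\nabla\cF(\mu\phi),\qquad J(\nu)=\cF(\nu\phi)+\Ent(\nu|\Pi(\nu)).
\end{equation}
Integration by parts shows that, for $1\le j\le6$, the $\pi^m$-mean of $|\nabla Q\phi_j|^2$ is
$$\Theta_j(m)=4\sup_\psi\frac{\Cov_{\pi^m}(\phi_j,\psi)^2}{\pi^m(|\nabla\psi|^2)} .$$
We write $m=(re^{ix},w)$ and $\TT=\RR/2\pi{\mathbb Z}$.

\begin{lemma}\label{lem:real}
There are $C_*$, $r_0>0$ and a function $\Phi$ with a nondegenerate local minimum at $r_0$, depending only on $M$, such that the following holds. Let $\ell$ be a large integer. Let $\sF(x,w)$ be a polynomial of degree at most $12$ in $w$ whose coefficients are trigonometric polynomials in $x$. Then there are smooth $\phi,U$ and $\varepsilon>0$ such that, near the circle $\{r=r_0,w=0\}$:
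\begin{description}
\item[(i)] $\cF=\Phi(r)-\log(1-\varepsilon\sF_r(x,w))+O(|w|^{14})$. Here all terms are analytic, $\sF_{r_0}=\sF$, and $\sF_r$ involves only the monomials in $w$ that occur in $\sF$.
\item[(ii)] $\theta_j/C_*\le\Theta_j\le C_*\theta_j$, where $\theta_1=\theta_2=1$ and $\theta_3=\dots=\theta_6=\ell^{-2}$.
\end{description}
\end{lemma}
\prf By Lemma \ref{lem:trig} there is a trigonometric polynomial $\varphi$ whose first $26$ moments are standard Gaussian. Let $K=60\deg\varphi$, assume $\ell\ge K^2$, and set
$$(k_1,\dots,k_6,k_7)=(1,K,\ell,K\ell,K^2\ell,K^3\ell,K^4\ell).$$
If $|n_i|\le26\deg\varphi$ for $i\le6$ and $n_j\ne0$, then $|\sum_{i\le7}n_ik_i|\ge k_j/2$. So, when $s$ is uniform on $\TT$, the moments of order at most $26$ of the vector $\vec\varphi(s)=(\varphi(k_js))_{j\le6}$, conditionally on $e^{ik_7s}$, are standard Gaussian.

If $d\ge2$, embed a tube $\TT\times B^{d-1}$ in $M$, with coordinates $(s,t)$. Choose nonzero smooth functions $\chi,\chi_0,\chi_1$ of $t$, compactly supported and with values in $[0,1]$. We ask that $\chi_0$ and $\chi_1$ have disjoint supports, contained in $\{\chi=1\}$. Let $\lambda'$ be a probability measure on $M$ with a smooth positive density, invariant under the translations of $s$ on the support of $\chi$. If $d=1$, identify $M$ with $\TT$, let $\lambda'$ be uniform and let $\chi=\chi_0=1$. Set
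$$\phi_0=A\chi_0\,e^{ik_7s},\qquad(\phi_1,\dots,\phi_6)=\chi\,\vec\varphi(s).$$

Let $h(y)=\log\int I_0(y\chi_0)d\lambda'$, where the $I_n$ are the modified Bessel functions. The function $h'(y)/y$ is positive and tends to $0$ at infinity, so its derivative is negative at some $y_0>0$. Choose $A$ with $A^2h'(y_0)=y_0$. Then $\Phi(r)=r^2/2-h(Ar)$ has a nondegenerate local minimum at $r_0=y_0/A$. We have
$$\int e^{m\cdot\phi}d\lambda'=e^{|w|^2/2}\Bigl(e^{h(Ar)}+\sum_{|{\bf n}|\le13}d_{\bf n}w^{\bf n}\Bigr)+O(|w|^{14}),$$
where the $d_{\bf n}$ are the Taylor coefficients of $\int(e^{(\chi^2-1)|w|^2/2}-1)d\lambda'$. They vanish unless all the entries of $\bf n$ are even, and they are $O(\lambda'\{\chi\ne1\})$.

Let ${\rm He}_{\bf n}$ be the Hermite polynomials. The mean of ${\rm He}_{\bf n}(g)e^{w\cdot g}$ for a standard Gaussian vector $g$ is $w^{\bf n}e^{|w|^2/2}$. Define $U$ by
$$e^{-U}\lambda=\Bigl(1-\frac{\chi_1}{\lambda'\chi_1}\sum_{\bf n}d_{\bf n}{\rm He}_{\bf n}(\vec\varphi)-\varepsilon\chi_0\sum_{\bf n}p_{\bf n}(k_7s){\rm He}_{\bf n}(\vec\varphi)\Bigr)\lambda',$$
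omitting the first sum if $d=1$. We choose $\lambda'$, before $A$, so that $\lambda'\{\chi\ne1\}/\lambda'\chi_1$ is small. The first correction is then at most $1/2$ in absolute value, for all $\ell$, and it cancels the $d_{\bf n}$ in the expansion of $Z$.

In the second sum, a term $e^{ins}$ of $p_{\bf n}(s)$ contributes $-\varepsilon e^{|w|^2/2}w^{\bf n}e^{inx}\int\chi_0I_n(Ar\chi_0)d\lambda'$ to this expansion. The integral is positive. So we can choose the trigonometric polynomials $p_{\bf n}$ to obtain (i). The density is positive for small $\varepsilon$.

By continuity it suffices to prove (ii) for $\varepsilon=0$ and $m$ on the circle. Then $\pi^m$ is bounded above and below, uniformly in $\ell$. Since $\varphi\,{\rm He}_n(\varphi)$ has mean zero for even $n\le13$, all the frequencies in $s$ of the measure $\phi_j\pi^m$ have modulus at least $k_j/2$. Hence $\pi^m\phi_j=0$ and $|\pi^m(\phi_j\psi)|\le C\|\nabla\psi\|_{L^2}/k_j$, which is the upper bound. For the lower bound take $\psi=\phi_j$, and use $\pi^m(\phi_j^2)=1$ and $|\nabla\phi_j|\le Ck_j$. \qed

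\subsection{Rare fluctuations}
Put $m=\mu\phi$ and $\hat m=\bar\mu\phi+\gamma\,Q\phi(X)$. By (\ref{bar}), (\ref{cF}) and Lemma \ref{lem:av},
\begin{equation}\label{mhat}
d\hat m=-\nabla\cF(m)\,d\tau+O(\gamma)\,d\tau+d\sM .
\end{equation}
We work after a large dyadic time $T_0$, and $o(\cdot)$ refers to $T_0\to\infty$ with the potential fixed.

\begin{lemma}\label{lem:ramp}
There is $\Lambda\ge1$, depending only on $C_*$ and $\alpha$, such that the following holds with probability $1-o(1)$ given the past at $T_0$. Let $1\le j\le6$, $\tau\ge T_0$ and $\log\tau\le h\le\tau^{9/10}$. As long as $m$ stays near the circle:
\begin{description}
\item[(a)] the oscillation of $\sM^j$ on $[\tau,\tau+h]$ is at most $\Lambda\sqrt{\theta_jEh}$;
\item[(b)] for each sign, $[\tau,\tau+h\tau^{\alpha/12}]$ contains an interval of length $h$ on which $\pm\sM^j$ is within $o(\sqrt{Eh})$ of a function with derivative at least $\Lambda^{-1}\sqrt{\theta_jE/h}$.
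\end{description}
\end{lemma}
\prf Apply Lemma \ref{lem:av} and (\ref{mod}) to $|\nabla Q_\tau\phi_j|^2$. We find that $\la\sM^j\ra$ increases by $\gamma(\int\Theta_j+o(1))$ on each unit interval. So it is within $O(\gamma)$ of a piecewise linear function with slopes between $\theta_j\gamma/(2C_*)$ and $2C_*\theta_j\gamma$. Now (a) follows from (\ref{mod}).

Write $\sM^j$, after time $T$, as a time change of a Brownian motion. Consider a Brownian time interval of length $\delta$. By the Cameron--Martin formula and symmetry, the path stays on it within $\sqrt\delta$ of a line of given slope $\pm\sqrt{\alpha\log T/(20\delta)}$ with probability at least $T^{-\alpha/40}/C$. Disjoint intervals are independent. So, except with probability smaller than any power of $T$, every interval of length $\delta T^{\alpha/20}$ in $[0,T^2]$ contains such a stretch, for both signs and all dyadic $\delta\in[T^{-2},T]$. For $\tau\in[T,2T]$, take $\delta$ between $4C_*\theta_j\gamma_\tau h$ and twice this number, and change time back. \qed

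\subsection{The two engines}
Write $w=(y_1,y_2,u_1,u_2,v_1,v_2)$. The $y_i$ are hot ($\theta=1$), and the $u_i,v_i$ are cold ($\theta=\ell^{-2}$). Define
$$\sF=\sum_{i=1}^2u_i^{12}\,G_i(x,Y_i,S_i),\qquad Y_i=y_i/u_i^2,\quad S_i=v_i/u_i^3,$$
$$G_i(x,Y,S)=a_i(x)+S^4+S^3-b_i(x)^2S-SY^2+Y^4+2Y^2 .$$
This is a polynomial of degree $12$ in $w$. Here
$$a_i=10^{-4}\bigl(2+(-1)^i\sin x+\tfrac18\sin2x\bigr),\qquad b_i=\ell^{-2/3}B_i(x).$$
Note that $0<a_i<10^{-3}$ and that $\min(a_1',a_2')<0$ everywhere. Let $q_*=36\Lambda^2$. We choose positive trigonometric polynomials $B_i$ such that, for all $x$ and all $q_1,q_2\in[1/(2q_*),2q_*]$,
\begin{equation}\label{B}
\sum_iq_iB_i^{-3}a_i'<0,\qquad q_iB_i^{-3}\le10^{-4}\Lambda^{-2}.
\end{equation}
It suffices to approximate a large multiple of $\exp(Ka_i')$, with $K$ large. The integer $\ell$ will be taken large, and $V$ is then given by Lemma \ref{lem:real}.

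From now on $r,x,w$ are the coordinates of $\hat m$, and the angle $x$ is lifted to $\RR$. We drop the index $i$, and set
$$\beta=\varepsilon u^{12}/E,\qquad q=\beta B^3=\ell^2\beta b^3 .$$
Consider, for both engines, the conditions
\begin{description}
\item[(R1)] $\varrho<E^{1/3}$ and $|r-r_0|<E^{1/3}$;
\item[(R2)] $u>0$ and $1/(2q_*)<q<2q_*$;
\item[(R3)] $|Y|<Y_*$ and $-0.9<S<1+Y^2$.
\end{description}
Under (R2), $\beta$ lies in a compact subset of $(0,\infty)$ which does not depend on $\ell$. We fix $Y_*\ge2$ so that $(Y_*-1)\beta\ge3\Lambda^2$ on this set. Under (R3), $|G|\le G_*$ with $G_*\geq1$ independent of $\ell$.

\begin{proposition}\label{prop:trap}
Let $\ell$, and then $T_0$, be large enough. With positive probability, {\rm (R1)--(R3)} hold at all times $\tau\ge T_0$.
\end{proposition}
\prf {\em Step 1: the start.} Let $m'$ be the point with $r=r_0$, $x=0$, $y=v=0$ and $q=1$ at time $T_0$. By Lemma \ref{lem:real} (i), $\pi^{m'}\phi=m'+O(u^9)$. Consider the continuous paths such that
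$$\Bigl|\int_0^\tau(\eta_s-\pi^{m'})ds\Bigr|_*<T_0^{-3}\quad\mbox{for all }\tau\in[0,T_0].$$
They form an open set. It is nonempty, since a path may cycle rapidly through the atoms of a discrete approximation of $\pi^{m'}$. By Girsanov's theorem and the support theorem, it has positive probability.

On this event, $|\mu-\pi^{m'}|_*+|\bar\mu-\pi^{m'}|_*=O(T_0^{-3})$ on $[T_0/4,T_0]$. On $[T_0/2,T_0]$, therefore, $D=o(E)$ and the increments of $N$ over times at most $1$ are $O(u^9)=o(\sqrt E)$. At time $T_0$ we get $\varrho^2\le E$, $|r-r_0|\leq\sqrt E$, $q=1+o(1)$ and $Y,S=o(1)$.

Intersect this event with that of Lemma \ref{lem:ramp}, and with the event that (\ref{mod}) holds for all $T\ge T_0$ for the finitely many martingales used below. The intersection has positive probability. Since $V$ has finite rank, the proof of Lemma \ref{lem:noise} shows that on it $\Omega\le CE$ for all $\tau\ge T_0$. We argue on this event, up to the first time at which one of (R1)--(R3) fails.

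{\em Step 2: (R1) does not fail first.} We have $u\asymp E^{1/12}$. By Proposition \ref{prop:lyap}, $m$ and $\tilde m=\tilde\mu\phi$ lie within $O(\varrho+\gamma)=o(u^3)$ of $\hat m$, and $\nabla\cF=O(\varrho)$ at both points. At all points within $u^3$ of $\hat m$, the monomials of $\sF_r$ are $O(u^{12})$. Their first derivatives are $O(u^9)$ and their second derivatives are $O(u^6)$.

It follows that the radial coordinate of $\tilde m$ is $r_0+O(\varrho+E)$. By (\ref{cF}) and Proposition \ref{prop:lyap} (ii),
$$R/2-CE\le f-\Phi(r_0)\le C(R+E).$$
Proposition \ref{prop:lyap} (iii) now gives $\dot f\le-(f-\Phi(r_0))/C+CE$, so $f-\Phi(r_0)\le CE$. Hence $\varrho+|r-r_0|\le C\sqrt E$, which is stronger than (R1).

Inserting these bounds in (\ref{mhat}), and using It\^o's formula for the angle, we obtain
\begin{align}
dw&=-\varepsilon\nabla_w\sF\,d\tau+O(E)\,d\tau+d\sM^w,\label{dw}\\
dx&=-\varepsilon r_0^{-2}\partial_x\sF\,d\tau+\bigl(o(E)+O(\varrho^2)\bigr)d\tau+d\sM^x,\label{dx}
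\end{align}
with $d\la\sM^x\ra\le C\gamma\,d\tau$.

{\em Step 3: three time scales.} Let $t_j=u^{2j}/(\beta E)$ for $j=1,2,3$. Then $t_1=o(\tau)$, $t_3\asymp E^{-1/2}$ and $t_1/t_2=t_2/t_3=\tau^{\alpha/6+o(1)}$. During a time $O(t_1)$, both $x$ and $\log E$ change by $o(1)$.

The function $\Psi=u^2+2y^2+3v^2$ equals $u^2(1+o(1))$. Euler's identity gives $\nabla\Psi\cdot\nabla_w\sF=24u^{12}G$. Use the clock $ds=d\tau/t_1$, and apply It\^o's formula to $\log\Psi$. By (\ref{dw}) and (\ref{mod}), the increment of $\log q$ over $h\le1$ units is
\begin{equation}\label{slow}
-144\int G\,ds+O(\ell^{-1}\sqrt h)+o(1),
\end{equation}
where the constant in $O(\cdot)$ does not depend on $\ell$. The same computation for $y^2$ gives $\int Y\partial_YG\,ds=o(1)$ over at most one unit. Under (R3),
\begin{equation}\label{GY}
2+2Y^2\le\partial_YG/Y=4+4Y^2-2S\le6+4Y^2 .
\end{equation}
Therefore
\begin{equation}\label{virial}
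\int Y^2ds=o(1).
\end{equation}

By (\ref{slow}), $u$ and $\beta$ are constant up to a factor $1+o(1)$ during a time $o(t_1)$. Measure time in units of $t_2$ for $Y$, and in units of $t_3$ for $S$. Over a bounded number of units, and up to errors $o(1)$, (\ref{dw}) reads
$$dY=-\partial_YG\,ds+\mbox{noise},\qquad dS=-\partial_SG\,ds+\mbox{noise}.$$
By Lemma \ref{lem:ramp} (a), the noise oscillates by at most $\Lambda\sqrt{\theta h/\beta}$ over $h$ units, for fixed $h$. In particular $Y$ changes by $o(1)$ during a time $o(t_2)$. Lemma \ref{lem:ramp} has two further consequences.

{\em Pushes.} Every window of $h\tau^{\alpha/12}$ units contains $h$ consecutive units during which the noise acts as a force of prescribed sign and of size at least $\Lambda^{-1}\sqrt{\theta/(\beta h)}$. Such a window is negligible on the next slower time scale.

{\em Barriers.} An interval of length $\delta$ cannot be crossed against a drift of size at least $A$ if $A\delta\beta\ge3\Lambda^2\theta$. Indeed, consider the last $2\delta/A$ units of a crossing, or the whole crossing if it is shorter. The noise would move by at least $\delta-o(1)$, whereas it moves by at most $\sqrt{2/3}\,\delta$.

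{\em Step 4: (R3) does not fail first.} By (\ref{GY}) and the choice of $Y_*$, the region $Y_*-1\le|Y|\le Y_*$ is a barrier. The drift of $S$ is
$$-\partial_SG=b^2+Y^2-3S^2-4S^3 .$$
It is at least $1/10$ for $S\in[-0.9,-0.8]$, and at most $-1/4$ for $S-Y^2\in[1/2,1]$. Both regions are barriers when $\ell$ is large.

Now fix $h_0=1/(600G_*)$. By (\ref{slow}), for large $\ell$, $q$ changes by a factor less than $2$ during $h_0$ units of $t_1$.

{\em Step 5: $q$ does not reach $2q_*$.} Suppose it does. Then $q\ge q_*$ during the preceding $h_0$ units of $t_1$. At the beginning of this period, within a time $o(t_1)$, $Y$ receives an upward push lasting $4$ units. By (\ref{B}) its size is at least $50$. By (\ref{GY}) the total drift is then at least $1+Y^2$ while $Y\le2$. Since $\int_\RR dY/(1+Y^2)<4$, we reach $Y\ge2$.

During the next $4$ units of $t_3$ we have $Y\ge1$. The drift of $S$ is then at least $1/2$ while $S\le b/3$, and the noise is $O(1/\ell)$. So we reach $S\ge b/3$.

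On $[0,b/3]$ the drift of $S$ is at least $b^2/2$, whatever the value of $Y$. This is a barrier because $q\ge18\Lambda^2$. Hence $S\ge0$ for the rest of the period. There $S^3-b^2S\ge-b^3$ and $SY^2\le S^4+Y^4+Y^2$, so that $G\ge a-b^3\ge a/2$. By (\ref{slow}), $q$ decreases over the period when $\ell$ is large. This contradicts the fact that $q$ reaches $2q_*$ for the first time at its end.

{\em Step 6: $q$ does not reach $1/(2q_*)$.} Suppose it does. Then $q\le1/q_*$ during the preceding $h_0$ units of $t_1$. Take a time in this period, at least $t_2$ after its beginning, at which $|Y|\le b/2$. Then $|Y|\le b$ during the preceding $\tau^{\alpha/10}$ units of $t_3$. In this window the drift of $S$ is at most $2b^2-S^2$ for $S\ge-1/2$.

The window contains a downward push on $S$ lasting $4/b$ units, of size at least $b^2/(2\Lambda\sqrt q)\ge3b^2$. During this push the total drift is at most $-b^2-S^2$ while $S\ge-1/2$. Since $\int_\RR dS/(b^2+S^2)<4/b$, we reach $S\le-1/2$.

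For the rest of the window $[-1/2,-1/4]$ is a barrier. So at the chosen time $S\in[-0.9,-1/4]$, and
$$G\le10^{-3}-3/256+O(b^2)\le-1/100 .$$
By (\ref{virial}), the other times occupy a fraction $o(1)$ of the period. By (\ref{slow}), $q$ increases over the period when $\ell$ is large. This is again a contradiction. \qed

\subsection{Proof of Theorem \ref{th:non}}
On the event constructed above,
$$\varepsilon\partial_x\sF=E\sum_iq_iB_i^{-3}\bigl(a_i'-2b_ib_i'S_i\bigr).$$
The $S_i$ are bounded independently of $\ell$, and $b_ib_i'=O(\ell^{-4/3})$. So for large $\ell$, (\ref{B}) and (\ref{dx}) give, with some $c>0$,
$$x_\tau-x_{T_0}\ge c\int_{T_0}^\tau E-C\int_{T_0}^\tau\varrho^2+\sM^x_\tau-\sM^x_{T_0}.$$
Since $V$ has finite rank, Lemma \ref{lem:av} and Doob's inequality give ${\mathsf E}[\Omega_\tau]\le C\gamma_\tau$. By Proposition \ref{prop:lyap} (iii), the mean of $\int_{T_0}^\tau\varrho^2$ is at most $C+C\int_{T_0}^\tau\gamma$. The variance of the martingale term, stopped when one of (R1)--(R3) fails, obeys the same bound. This bound is $o(\int_{T_0}^\tau E)$.

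Hence, along a deterministic sequence of times, the last two terms are almost surely negligible compared with the first, which tends to infinity. So with positive probability $x$ is unbounded while $r\to r_0$, and $\hat m$ does not converge. Since $\mu_\tau\phi-\hat m_\tau\to0$ on the same event, $\mu_\tau$ does not converge either. \qed

\section{Appendix}
\paragraph{Proof of Lemma \ref{lem:filt}.}
The derivative bound used here is classical; see Kurdyka and Paw{\l}ucki (2014). List the elements of $K(q;u_0,\delta)$, with repetitions, as finitely many definable functions of $q$ with values in $[0,1]$. We construct compact sets $Y_j$ of dimension at most $j$ by downward induction, definably in $(u_0,\delta)$.

By cell decomposition, $Y_j$ is the union of a set of dimension less than $j$ and of boundedly many graphs of $C^1$ maps with derivative bounded by $C$. These maps are defined on open subsets $O$ of coordinate $j$-planes. We can arrange that each listed function, read on $O$, is $C^2$, and that each of its pure second derivatives has a constant sign. Let $Y_{j-1}$ be the closure of the union of the lower dimensional set and of the frontiers $\bar\Gamma\setminus\Gamma$ of the graphs.

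The assertion is clear for $j=0$, and also if $r\ge d_{j-1}(y)/C$. Otherwise $Y_j\cap B(y,r)$ lies in the graphs. Let $q$ be one of its points. The corresponding set $O$ contains a ball of radius comparable to $d_{j-1}(y)$ around the projection of $q$. The listed functions are bounded, and convex or concave in each variable. Their gradients are therefore at most $C/d_{j-1}(y)$ on the concentric ball of half the radius. That ball contains the projection of the part of the graph lying in $B(y,r)$. \qed

\begin{lemma}\label{lem:trig}
There is a real trigonometric polynomial whose first $26$ moments under the uniform law on $\TT$ are those of a standard Gaussian variable.
\end{lemma}
\prf Let $\varphi_*$ be a step function whose law is the Gauss--Hermite quadrature with $27$ nodes. It has the required moments. The functions $1,\varphi_*,\dots,\varphi_*^{25}$ are linearly independent. So the differential at $\varphi_*$ of the map $\varphi\mapsto(\int\varphi^j)_{1\le j\le26}$ is invertible on some $26$-dimensional space $\cal V$ of trigonometric polynomials.

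The Fej\'er means $\varphi_n$ of $\varphi_*$ converge to it boundedly and almost everywhere. Hence the moments of $\varphi_n+\psi$ converge to those of $\varphi_*+\psi$, locally in $C^1$ as functions of $\psi\in\cal V$. For large $n$ the inverse function theorem gives $\psi\in\cal V$ such that $\varphi_n+\psi$ has the required moments. \qed

\section*{References}
\begin{description}\itemsep0pt
\item Bena\"{\i}m, M. (2016). On strict convergence of stochastic gradients. arXiv:1610.03278.
\item Bena\"{\i}m, M., Ledoux, M. and Raimond, O. (2002). Self-interacting diffusions. {\em Probab. Theory Related Fields} 122, 1--41.
\item Bena\"{\i}m, M. and Raimond, O. (2005). Self-interacting diffusions III: symmetric interactions. {\em Ann. Probab.} 33. arXiv:math/0309356.
\item Bena\"{\i}m, M. and Raimond, O. (2011). Self-interacting diffusions IV: rate of convergence. {\em Electron. J. Probab.} 16.
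\item Chzhen, E. and Schechtman, S. (2026). On convergence rates of subgradient descent on semialgebraic functions. arXiv:2604.17060.
\item Dereich, S. and Kassing, S. (2021a). Convergence of stochastic gradient descent schemes for {\L}ojasiewicz-landscapes. arXiv:2102.09385.
\item Dereich, S. and Kassing, S. (2021b). Cooling down stochastic differential equations: almost sure convergence. arXiv:2106.03510.
\item van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. {\em Duke Math. J.} 84, 497--540.
\item Du, K., Jiang, Y. and Li, J. (2023). Empirical approximation to invariant measures for McKean--Vlasov processes: mean-field interaction vs self-interaction. {\em Bernoulli} 29.
\item Feynman, R., Leighton, R. and Sands, M. (1963). {\em The Feynman Lectures on Physics}, Vol.~I. Addison-Wesley.
\item Halupczok, I. and Yin, Y. (2018). Lipschitz stratifications in power-bounded o-minimal fields. {\em J. Eur. Math. Soc.} 20, 2717--2767.
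\item Holbach, S. and Raimond, O. (2023). Convergence to the uniform distribution of moderately self-interacting diffusions on compact Riemannian manifolds. arXiv:2307.01538.
\item Kleptsyn, V. and Kurtzmann, A. (2012). Ergodicity of self-attracting motion. {\em Electron. J. Probab.} 17.
\item Kocel-Cynk, B. (2007). Definable stratification satisfying the Whitney property with exponent 1. {\em Ann. Polon. Math.} 92, 155--162.
\item Kurdyka, K. and Parusi\'nski, A. (2006). Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. {\em Adv. Stud. Pure Math.} 43, 137--177.
\item Kurdyka, K. and Paw{\l}ucki, W. (2014). O-minimal version of Whitney's extension theorem. {\em Studia Math.} 224, 81--96.
\item Lai, L. and Song, M. (2025). On the diameter of subgradient sequences in o-minimal structures. arXiv:2511.06868.
\item Levin, J. J. and Nohel, J. A. (1964). On a nonlinear delay equation. {\em J. Math. Anal. Appl.} 8, 31--44.
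\item Parusi\'nski, A. (1988). Lipschitz properties of semi-analytic sets. {\em Ann. Inst. Fourier} 38, 189--213.
\item Parusi\'nski, A. (1994). Lipschitz stratification of subanalytic sets. {\em Ann. Sci. \'Ecole Norm. Sup.} 27, 661--696.
\item Simon, L. (1983). Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. {\em Ann. of Math.} 118, 525--571.
\item Stein, E. M. (1970). {\em Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.
\item Tadi\'c, V. B. (2015). Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. {\em Stochastic Process. Appl.} 125.
\end{description}
\end{document}
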